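\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem~A}
\newtheorem*{thmB}{Theorem~B}
\newtheorem*{thmC}{Theorem~C}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{step}{\bf Step}

\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\rd}{\mathrm{rd}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Alt}{\mathrm{A}}
\newcommand{\Z}{\mathrm{Z}}

\begin{document}

\title[Triangle-free prime graphs]{A short proof that triangle-free prime graphs have at most five vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20C15; Secondary 05C25}
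\keywords{character degrees; prime graphs; triangles}

\begin{abstract}
The prime graph of a finite group has as vertices the primes dividing its irreducible character degrees, two primes being joined when their product divides a degree. Tong-Viet proved that a triangle-free prime graph has at most five vertices. We give a simpler proof, in which a comparison of sizes in $\PSL_2(q)$ replaces the theorems of Guralnick and Higgs used in the original argument. We also obtain a short direct proof of his description of the groups attaining the bound, and hence of his result on cycles and trees.
\end{abstract}
\maketitle

\section{Introduction}

For a finite group $G$, write $\cd(G)$ for the set of degrees of its irreducible complex characters and $\rho(G)$ for the set of primes dividing at least one of these degrees. The {\bf prime graph} $\Delta(G)$, introduced by Manz, Staszewski and Willems \cite{MSW}, has vertex set $\rho(G)$, and distinct primes $r$ and $s$ are adjacent when $rs$ divides a member of $\cd(G)$. Such graphs tend to have many edges. For instance, P\'alfy \cite{Palfy} showed that if $G$ is solvable, then any three vertices span an edge. Our aim is to give a short proof of the following theorem of Tong-Viet \cite{TV}, which needs no solvability assumption.

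\begin{thmA}
A finite group $G$ with triangle-free prime graph satisfies $|\rho(G)|\leq 5$.
\end{thmA}

The bound is attained, as the following groups, adapted from \cite{TV}, show.

\begin{example}
$(1)$ Let $E$ be extraspecial of order $23^3$ and exponent $23$. Let $K=E\rtimes C$, where $C\leq \SL_2(23)$ has order $11$ and acts trivially on $\Z(E)$ and naturally on $E/\Z(E)$. Then $\cd(K)=\{1,11,23\}$, and $\Delta(\Alt_5\times K)$ is the left graph in Figure~A.

$(2)$ We have $\cd(\PSL_2(64))=\{1,63,64,65\}$, which gives the right graph.
\end{example}

\begin{center}
\setlength{\unitlength}{1.5mm}
\begin{picture}(44,15)(0,-5)
\put(4,8){\circle*{1}}\put(12,8){\circle*{1}}
\put(0,0){\circle*{1}}\put(8,0){\circle*{1}}\put(16,0){\circle*{1}}
\put(4,8){\line(-1,-2){4}}\put(4,8){\line(1,-2){4}}\put(4,8){\line(3,-2){12}}
\put(12,8){\line(1,-2){4}}\put(12,8){\line(-1,-2){4}}\put(12,8){\line(-3,-2){12}}
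\put(28,0){\circle*{1}}\put(28,8){\circle*{1}}\put(28,0){\line(0,1){8}}
\put(36,0){\circle*{1}}\put(36,8){\circle*{1}}\put(36,0){\line(0,1){8}}
\put(44,4){\circle*{1}}
\put(22,-4){\makebox(0,0){Figure A}}
\end{picture}
\end{center}

We also reprove the other two theorems of \cite{TV}. The first says that every extremal group resembles one of these examples.

\begin{thmB}
Suppose that $G$ is a finite group, $\Delta(G)$ is triangle-free and $|\rho(G)|=5$.
\begin{enumerate}
\item When $\Delta(G)$ is disconnected, it is the right graph in Figure~A, and $G$ is the direct product of an abelian group and a group $\PSL_2(2^f)$ for which each of $2^f-1$ and $2^f+1$ has exactly two prime divisors.
\item When $\Delta(G)$ is connected, it is the left graph in Figure~A, and $G=H\times K$. Here $H$ is isomorphic to $\Alt_5$ or $\PSL_2(8)$, the group $K$ is solvable, and $\Delta(K)$ consists of two nonadjacent vertices, neither of which lies in $\rho(H)$.
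\end{enumerate}
\end{thmB}

\begin{thmC}
No cycle or tree on five or more vertices is the prime graph of a finite group.
\end{thmC}

Theorem~A has since been generalized. Tong-Viet \cite{TV15} obtained the same bound assuming only that each degree has at most two prime divisors. Akhlaghi, Dolfi, Pacifici and Sanus \cite{ADPS} bounded $|\rho(G)|$ in terms of the clique number of $\Delta(G)$. Their argument for Theorem~A is short, but it starts from the classification in \cite{ACDPS} of the groups for which the complement of $\Delta(G)$ has an odd cycle, and that classification requires a long analysis of module actions.

We keep the outline of \cite{TV}: factor out the solvable radical $N$, identify the socle of $G/N$ as $\PSL_2(q)$, and apply P\'alfy's theorem to the remaining primes. The central step concerns a character $\theta$ of a normal subgroup with quotient $\PSL_2(q)$ such that the ratios $\chi(1)/\theta(1)$, for $\chi$ lying over $\theta$, are all prime powers. In \cite[Lemma~4.2]{TV} this situation is treated for an arbitrary simple quotient. That proof uses Guralnick's list of subgroups of prime power index \cite{Guralnick}, Higgs's theorem on projective degrees \cite{Higgs}, and the determination in \cite{MSW} of the simple groups with only prime power degrees. All three depend on the classification of finite simple groups.

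Our observation is that for $\PSL_2(q)$ there is no room for anything but the obvious. Each ratio is at most $q+1$ and is a multiple of the orbit length of $\theta$, while a nontrivial orbit has length greater than $(q+1)/2$. So if $\theta$ is not invariant, every ratio equals the orbit length, and the stabilizer is abelian of prime power index. Burnside's theorem forbids this. If $\theta$ is invariant, the ratios can be read from the character table of the Schur cover. A similar argument proves Theorem~B without a minimal counterexample, Zsigmondy primes, or the results of \cite{LW03} on disconnected graphs.

Besides textbook character theory, classical facts on $\PSL_2(q)$ and a few tabulated degrees, our proof of Theorem~A quotes three results, all of which are also used in \cite{TV}. They are P\'alfy's theorem, the It\^o--Michler theorem, and White's list of simple groups with incomplete prime graph. The classification enters only through the last two, and only in Lemma~\ref{simple}. Theorem~B needs in addition Dickson's list of subgroups of $\PSL_2(2^f)$ and Lewis's exclusion of the pentagon for solvable groups. No result of \cite{TV} is assumed.

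\begin{notation}
Groups are finite. We write $\pi(n)$ for the set of primes dividing $n$, and $\pi(G)=\pi(|G|)$. The integer $1$ counts as a prime power. For $N\unlhd G$ and $\theta\in\Irr(N)$, the inertia group is $I_G(\theta)$, the set of irreducible characters of $G$ lying over $\theta$ is $\Irr(G|\theta)$, and
\[
\rd(G|\theta)=\{\chi(1)/\theta(1) : \chi\in\Irr(G|\theta)\}
\]
is the set of \emph{relative degrees}. Thus $\theta$ extends to $G$ exactly when $1\in\rd(G|\theta)$. Finally, $\PSL_3^\epsilon(q)$ means $\PSL_3(q)$ for $\epsilon=1$ and $\PSU_3(q)$ for $\epsilon=-1$.
\end{notation}

\section{Preliminaries}

Each degree of a normal subgroup or a quotient of $G$ divides a degree of $G$, so the prime graphs of these groups are subgraphs of $\Delta(G)$. If $\Delta(G)$ is triangle-free, then no degree has three prime divisors, and two vertices with a common neighbor are nonadjacent. We use these remarks freely.

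\begin{lemma}\label{solvable}
Let $G$ be solvable.
\begin{enumerate}
\item {\rm(P\'alfy \cite{Palfy})} Among any three vertices of $\Delta(G)$, two are adjacent.
\item {\rm(Lewis \cite{Lewis}; see also \cite{ACDKP})} The graph $\Delta(G)$ is not a pentagon.
\end{enumerate}
\end{lemma}

The Clifford theory we need is contained in \cite[6.11, 6.17, 11.28 and 11.29]{Isaacs}.

\begin{lemma}\label{Clifford}
Let $N\unlhd G$, $\theta\in\Irr(N)$ and $I=I_G(\theta)$.
\begin{enumerate}
\item We have $\rd(G|\theta)=\{|G:I|\,e : e\in\rd(I|\theta)\}$, and each relative degree divides $|G:N|$.
\item {\rm(Gallagher)} If $\theta$ extends to $G$, then $\rd(G|\theta)=\cd(G/N)$.
\item If $I=G$ and $G/N$ is nonabelian simple with Schur cover $L$, then $\rd(G|\theta)=\rd(L|\lambda)$ for some $\lambda\in\Irr(\Z(L))$. In particular, $\theta$ extends to $G$ if $\lambda=1$.
\end{enumerate}
\end{lemma}

Applying part (1), and then part (2) to $I$, we see that
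\begin{equation}\label{abelian}
\text{if }\rd(G|\theta)=\{|G:I|\},\text{ then }I/N\text{ is abelian.}
\end{equation}

Next we record some classical facts. For (1) see \cite[\S38]{Dornhoff}, for (2) and (3) see \cite{White13}, and for (4) and (5) see \cite[V.25.7 and II.8.28]{Huppert}.

\begin{lemma}\label{SL2}
Let $q=p^f\geq4$ with $p$ prime, let $d=\gcd(2,q-1)$, and let $S=\PSL_2(q)$, a group of order $q(q^2-1)/d$.
\begin{enumerate}
\item For $\epsilon=\pm1$, let $T_\epsilon$ be a cyclic maximal torus of order $q-\epsilon$ in $\SL_2(q)$. It contains the center $Z$, of order $d$. Each $\alpha\in\Irr(T_\epsilon)$ with $\alpha^2\neq1$ determines an irreducible character $\chi_\alpha$ of $\SL_2(q)$ of degree $q+\epsilon$ lying over $\alpha_Z$, and $\chi_\alpha=\chi_\beta$ only if $\beta=\alpha^{\pm1}$. For even $q$ we have $\cd(S)=\{1,q-1,q,q+1\}$.
\item If $s$ is a power of $p$, then composition with the field automorphism $x\mapsto x^s$ takes $\chi_\alpha$ to $\chi_{\alpha^s}$.
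\item $\Out(S)\cong C_d\times C_f$, where $C_f$ is the group of field automorphisms.
\item {\rm(Schur)} The Schur cover of $S$ is $\SL_2(q)$ unless $q=4$ or $q=9$.
\item {\rm(Galois)} A proper subgroup of $S$ has index at least $q$ if $q\neq 9$, and at least $6$ if $q=9$. In all cases the index exceeds $(q+1)/2$.
\end{enumerate}
\end{lemma}

In part (1), a character $\alpha$ of order $(q-\epsilon)/d$ is trivial on $Z$, and one of order $q-\epsilon$ is faithful on $Z$. These orders exceed $2$ when $q\neq5$. Hence
\begin{equation}\label{both}
q-1,\ q+1\in\rd(\SL_2(q)|\lambda)\quad\text{for all }\lambda\in\Irr(Z),\text{ provided }q\neq5.
\end{equation}

The only number theory required is the following well-known fact.

\begin{lemma}\label{arith}
If $q\geq4$ and $q-1$, $q$, $q+1$ are all prime powers, then $q=4$ or $q=8$.
\end{lemma}

\begin{proof}
Two powers of $2$ that differ by $2$ must be $2$ and $4$, so $q$ is even. Then $q$ is a power of $2$, and one of $q\pm1$ is a power $3^a$. If $q\geq8$, reduction modulo $8$ shows that $3^a=q+1$ with $a$ even. Now $q=(3^{a/2}-1)(3^{a/2}+1)$ forces $q=2\cdot4$.
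\end{proof}

\section{Almost simple groups}

The two results below that concern triangle-free graphs correspond to those of \cite[Section~3]{TV}. We start from White's theorem.

\begin{theorem}[{White \cite[Corollary~1.2]{White08}, \cite{White09}}]\label{White}
A nonabelian simple group whose prime graph is not complete is one of $\PSL_2(q)$, $\PSL_3^\epsilon(q)$ with $q>2$, ${}^2\mathrm{B}_2(q)$ with $q=2^{2m+1}\geq8$, $\Alt_8$, $\mathrm{J}_1$, $\mathrm{M}_{11}$ and $\mathrm{M}_{23}$.
\end{theorem}

\begin{lemma}\label{simple}
A nonabelian simple group $S$ with triangle-free prime graph is isomorphic to $\PSL_2(q)$ for some $q\geq4$.
\end{lemma}

\begin{proof}
The It\^o--Michler theorem \cite{Michler} gives $\rho(S)=\pi(S)$, and this set has at least three elements by Burnside's $p^aq^b$ theorem. So $\Delta(S)$ is not complete. It remains to find a triangle for each group in Theorem~\ref{White} other than $\PSL_2(q)$. For the small groups, the following degrees from \cite{ATLAS} provide one.
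\[
\begin{array}{ll@{\qquad\qquad}ll}
\Alt_8: & 70 & \PSL_3(3): & 12,\ 26,\ 39\\
\mathrm{J}_1: & 120 & \PSU_3(3): & 6,\ 14,\ 21\\
\mathrm{M}_{11}: & 10,\ 44,\ 55 & \PSL_3(4): & 35,\ 45,\ 63\\
\mathrm{M}_{23}: & 230 & \PSU_3(4): & 39,\ 65,\ 75
\end{array}
\]
For the two families, we give integers $a,b,c$ having three distinct prime divisors, one from each, such that each of $ab$, $ac$, $bc$ divides a degree.

For ${}^2\mathrm{B}_2(q)$, take $a=q-1$, $b=q-\sqrt{2q}+1$ and $c=q+\sqrt{2q}+1$. These are pairwise coprime and greater than $1$, and $ab$, $ac$, $bc$ are degrees \cite{Suzuki}.

For $\PSL_3^\epsilon(q)$ with $q\geq5$, take $a=q-\epsilon$, $b=q+\epsilon$ and $c=q^2+\epsilon q+1$. Then $a^2b$, $ac$, $bc$ are degrees \cite{SF}. The number $c>3$ is odd and not divisible by $9$, so it has a prime divisor greater than $3$. This prime does not divide $ab$, since $\gcd(c,ab)$ divides $3$. Also, one of $a$ and $b$ has an odd prime divisor, which cannot divide the other. So three distinct primes can be chosen.
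\end{proof}

The next lemma is a special case of the results of \cite{White13}. Its proof takes only a few lines.

\begin{lemma}\label{field}
Let $S\leq G\leq\Aut(S)$, where $S=\PSL_2(q)$ and $q>9$. If a prime $r$ divides $|G:S|$ but not $d=\gcd(2,q-1)$, then each of $r(q-1)$ and $r(q+1)$ divides a degree of $G$.
\end{lemma}

\begin{proof}
By Lemma~\ref{SL2}(3), $q=s^r$ for some $s$, and $G$ has a normal subgroup $S\langle\varphi\rangle$, where $\varphi$ is the field automorphism $x\mapsto x^s$, of order $r$. For $\epsilon=\pm1$, let $\alpha\in\Irr(T_\epsilon)$ have order $m=(q-\epsilon)/d$, so that $\chi_\alpha\in\Irr(S)$. Since
\[
s+1\leq\sqrt q+1<(q-1)/2\leq m,
\]
we have $s\not\equiv\pm1\pmod m$. Thus $\varphi$ moves $\chi_\alpha$, which therefore induces to an irreducible character of $S\langle\varphi\rangle$ of degree $r(q+\epsilon)$.
\end{proof}

\begin{lemma}\label{almost}
Let $S\leq G\leq\Aut(S)$, where $S=\PSL_2(q)$ and $q\geq4$, and suppose that $\Delta(G)$ is triangle-free. Then $\pi(G)=\pi(S)$ and $|\pi(S)|\leq5$. If $|\pi(S)|=5$, then $q$ is even, $|\pi(q-1)|=|\pi(q+1)|=2$ and $G=S$.
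\end{lemma}

\begin{proof}
As $\PSL_2(5)\cong\PSL_2(4)$, we may take $q=p^f\neq5$. By \eqref{both}, $q\pm1$ are degrees of $S$, so each has at most two prime divisors. Hence $\pi(S)=\{p\}\cup\pi(q-1)\cup\pi(q+1)$ has at most five elements.

If it has five, then $\pi(q-1)$ and $\pi(q+1)$ are disjoint sets of size two, so $q$ is even and $q>9$. A prime divisor $r$ of $|G:S|$ would be coprime to one of $q\pm1$, and Lemma~\ref{field} would give a degree with three prime divisors. So $G=S$ in this case.

Finally, suppose that $r\in\pi(G)-\pi(S)$. Since $6$ divides $|S|$, we have $r\geq5$. So $r$ divides $f$, and $q\geq32$. By Lemma~\ref{field}, both $q-1$ and $q+1$ are prime powers, contrary to Lemma~\ref{arith}.
\end{proof}

\section{Prime graphs of nonsolvable groups}

We begin with the reduction used in \cite[Lemma~4.1]{TV}, where it is credited to Lewis and White \cite{LW13}.

\begin{lemma}\label{reduction}
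Let $G$ be nonsolvable with $\Delta(G)$ triangle-free, and let $N$ be its solvable radical. Then $G/N$ is almost simple with socle $\PSL_2(q)$ for some $q\geq4$.
\end{lemma}

\begin{proof}
The socle of $G/N$ has trivial centralizer and is a direct product of nonabelian simple groups. By Lemma~\ref{simple}, each factor is some $\PSL_2(q)$, so it has a degree divisible by $2$, one divisible by $3$, and one divisible by a prime greater than $3$. Multiplying degrees of two different factors would give a triangle. So there is only one factor.
\end{proof}

The following lemma is the heart of the proof. Its statement is the case of \cite[Lemma~4.2]{TV} that is actually needed.

\begin{lemma}\label{key}
Let $N\unlhd G$ with $S=G/N\cong\PSL_2(q)$ and $q\geq4$, and let $\theta\in\Irr(N)$. If $\rd(G|\theta)$ consists of prime powers, then $\theta$ extends to $G$, and $S$ is isomorphic to $\Alt_5$ or $\PSL_2(8)$.
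\end{lemma}

\begin{proof}
The order of $S$ is a product of three pairwise coprime integers, none larger than $q+1$. Indeed, take $q-1$, $q$, $q+1$ and, if $q$ is odd, halve the one that is congruent to $2$ modulo $4$. Each relative degree is a prime power dividing $|S|$, so it is at most $q+1$.

Let $I=I_G(\theta)$ and $t=|G:I|$, and suppose that $t>1$. Then $2t>q+1$ by Lemma~\ref{SL2}(5). Every relative degree is a multiple of $t$, so $\rd(G|\theta)=\{t\}$. Hence $t$ is a prime power, and $I/N$ is abelian by \eqref{abelian}. Now $I/N\neq1$, and each of its elements lies in a class of $S$ of size dividing $t$. This contradicts Burnside's theorem that no nonidentity class of a nonabelian simple group has prime power size \cite[Theorem~3.9]{Isaacs}.

So $\theta$ is invariant, and $\rd(G|\theta)=\rd(L|\lambda)$ as in Lemma~\ref{Clifford}(3). If $S\cong\Alt_5$, then $L=\SL_2(5)$ has a faithful irreducible character of degree $6$, so $\lambda=1$. If $S\cong\PSL_2(9)$, then $L=6\cdot\Alt_6$, and $\rd(L|\lambda)$ contains $10$ when $\lambda^2=1$ and contains $6$ otherwise \cite{ATLAS}. So this case does not arise. In all other cases $q\geq7$ and $L=\SL_2(q)$, and both $q-1$ and $q+1$ are relative degrees by \eqref{both}. Lemma~\ref{arith} gives $q=8$, so $\Z(L)=1$ and again $\lambda=1$. Thus $\theta$ extends to $G$.
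\end{proof}

\begin{lemma}\label{outside}
Let $G$ and $N$ be as in Lemma~\ref{reduction}, let $S=M/N$ be the socle of $G/N$, and put $\tau=\rho(G)-\pi(S)$. If $\tau\neq\emptyset$, then $S$ is isomorphic to $\Alt_5$ or $\PSL_2(8)$, every prime in $\tau$ is adjacent to every prime in $\pi(S)$, and $|\tau|\leq2$.
\end{lemma}

\begin{proof}
Let $r\in\tau$. By Lemma~\ref{almost}, $r$ does not divide $|G:N|$, so by Lemma~\ref{Clifford}(1) it divides $\theta(1)$ for some $\theta\in\Irr(N)$. If $e\in\rd(M|\theta)$, then $e$ is prime to $r$ and the degree $e\theta(1)$ has at most two prime divisors, so $e$ is a prime power. By Lemma~\ref{key}, $S$ is $\Alt_5$ or $\PSL_2(8)$, and $\theta$ extends to $M$. Gallagher's theorem now shows that $r$ is adjacent to every prime in $\rho(S)=\pi(S)$.

The primes of $\tau$ thus lie in $\rho(N)$ and have the common neighbor $2$ in $\Delta(G)$. So they are pairwise nonadjacent, and P\'alfy's theorem applied to $N$ gives $|\tau|\leq2$.
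\end{proof}

The last lemma of this section is a companion to Lemma~\ref{key} and is needed only for Theorem~B.

\begin{lemma}\label{five}
Let $N\unlhd G$ with $G/N\cong\PSL_2(q)$, where $q$ is even and $|\pi(q-1)|=|\pi(q+1)|=2$, and let $\theta\in\Irr(N)$. If no member of $\rd(G|\theta)$ has three prime divisors, then $\theta$ extends to $G$.
\end{lemma}

\begin{proof}
Since $q\neq4$, the Schur multiplier of $G/N$ is trivial, so it is enough to show that $\theta$ is invariant. Suppose instead that $I=I_G(\theta)$ lies in a maximal subgroup $B$ of $G$. Then $|G:B|$ divides every relative degree. By Dickson's list \cite[II.8.27]{Huppert}, either $B/N$ is a Borel subgroup, which is nonabelian of index $q+1$, or $|G:B|$ is one of
\[
\frac{q(q-1)}2,\qquad \frac{q(q+1)}2,\qquad \frac qs\cdot\frac{q^2-1}{s^2-1}\quad(q=s^k,\ k\text{ prime}).
\]
Each displayed number is even and has two odd prime divisors. For the last one, note that it is a multiple of $q+1$ if $k=2$, and of the coprime odd integers $(q-1)/(s-1)>1$ and $(q+1)/(s+1)>1$ if $k$ is odd. Hence $B/N$ is a Borel subgroup.

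Each relative degree is now a multiple of $q+1$ with no further prime divisor, and it divides $(q+1)q(q-1)$. So $\rd(G|\theta)=\{q+1\}$. It follows that $I=B$, and $B/N$ is abelian by \eqref{abelian}, a contradiction.
\end{proof}

\section{Proofs of main theorems}

\begin{proof}[\bf Proof of Theorem~A]
Suppose first that $G$ is solvable, and fix a vertex. Its neighbors are pairwise nonadjacent, so by P\'alfy's theorem there are at most two of them. Its non-neighbors are pairwise adjacent by the same theorem, so there are at most two of these as well. Hence $|\rho(G)|\leq5$.

If $G$ is nonsolvable, take $S$ and $\tau$ as in Lemma~\ref{outside}. If $\tau$ is empty, then $|\rho(G)|\leq|\pi(S)|\leq5$ by Lemma~\ref{almost}. Otherwise $|\pi(S)|=3$ and $|\tau|\leq2$ by Lemma~\ref{outside}, and again $|\rho(G)|\leq5$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~B]
If $G$ were solvable, the first paragraph of the preceding proof would show that each of the five vertices has exactly two neighbors. Then $\Delta(G)$ would be a pentagon, contrary to Lemma~\ref{solvable}(2). So $G$ is nonsolvable, and we take $N$, $S$ and $\tau$ as in Lemma~\ref{outside}. By Lemmas~\ref{almost} and~\ref{outside}, there are two possibilities.
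\begin{enumerate}
\item[(a)] $\tau=\emptyset$ and $S\cong\PSL_2(q)$, with $q$ even and $|\pi(q-1)|=|\pi(q+1)|=2$.
\item[(b)] $|\tau|=2$, the group $S$ is $\Alt_5$ or $\PSL_2(8)$, and all edges between $\tau$ and $\pi(S)$ are present. In particular, there is no edge inside $\tau$ or inside $\pi(S)$.
\end{enumerate}

\begin{step}
$G/N=S$.

In case (a) this is part of Lemma~\ref{almost}. In case (b), the only alternatives for $G/N$ are $\mathrm{S}_5$ and $\Aut(\PSL_2(8))$. These have a degree $6$ and a degree $21$ respectively \cite{ATLAS}, which would give an edge inside $\pi(S)$.
\end{step}

\begin{step}
$G=H\times N$ with $H\cong S$.

We use the derived series argument of \cite{TV}, which now covers both cases at once. Let $H$ be the perfect residual of $G$ and put $U=H\cap N$, so that $G=HN$ and $H/U\cong S$. Let $\lambda$ be a linear character of $U$. The members of $\rd(H|\lambda)$ are degrees of $H$ dividing $|S|$. They have at most two prime divisors, and in case (b) they are prime powers. By Lemma~\ref{five} or Lemma~\ref{key}, $\lambda$ extends to the perfect group $H$, so $\lambda=1$. Hence the solvable group $U$ is perfect, and $U=1$.
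\end{step}

\begin{step}
The degrees of $N$.

In case (a), let $n\in\cd(N)$. Both $n(q-1)$ and $n(q+1)$ are degrees of $G$, so $\pi(n)\subseteq\pi(q-1)\cap\pi(q+1)=\emptyset$. Thus $N$ is abelian and $\cd(G)=\{1,q-1,q,q+1\}$. The graph is the right one in Figure~A, and conclusion (1) holds.

In case (b), a prime in $\rho(N)\cap\pi(H)$ would be adjacent to the other primes of $\pi(H)$, so no such prime exists. Thus $\rho(N)=\tau$, and $\Delta(N)$ consists of two nonadjacent vertices. The graph $\Delta(G)$ is the left one in Figure~A, and conclusion (2) holds with $K=N$.\qedhere
\end{step}
\end{proof}

\begin{proof}[\bf Proof of Theorem~C]
Such a graph is connected and triangle-free. If it were a prime graph, Theorems~A and~B would force it to have five vertices and six edges. A cycle or a tree on five vertices has at most five edges.
\end{proof}

\end{document}
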